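\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\title[Recovering affine varieties]{Recovering Affine Varieties from their Automorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\Ga}{{\mathbb G}_{a}}
\newcommand{\OOO}{\mathcal O}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\nnn}{\mathfrak n}
\newcommand{\simto}{\xrightarrow{\sim}}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}
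\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\alph{enumi}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\LND}{LND}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{abstract}
Over an uncountable algebraically closed field of characteristic zero, we show that a normal affine variety with a faithful action of a semisimple group of rank at least two is determined among normal affine varieties, up to a field automorphism, by its abstract automorphism group. The only possible exceptions are certain actions of groups of type $\SO_4$ and $\SO_5$, and in rank one the statement is false. We obtain the same conclusion for the product of any irreducible affine variety with the plane, and for products of two normal flexible varieties.
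\end{abstract}

\maketitle

\subsection*{Introduction}
A smooth manifold can be recovered from its abstract group of diffeomorphisms, by a theorem of \name{Filipkiewicz} \cite{Fil82}. In algebraic geometry, \name{Andrist} and \name{Kraft} \cite{AK14} proved that an affine variety $X$ containing an affine line can be recovered from the semigroup $\End(X)$, up to an automorphism of the base field. They also raised the question for the group $\Aut(X)$, where the answer was then unknown even for $\CC^n$. The group has no constant maps, so one sees neither the points of $X$ nor its functions.

\name{Kraft} \cite{Kra17} showed that $\AA^n$ is determined by $\Aut(\AA^n)$ considered as an ind-group, and \name{Regeta} \cite{Reg22} extended this to normal $\SL_n$-varieties of dimension $n$. For the abstract group, the case of $\AA^n$ was settled by \name{Cantat-Regeta-Xie} \cite{CRX23}, following work of \name{Kraft-Regeta-van Santen} \cite{KRvS21}. Toric surfaces were treated by \name{Liendo-Regeta-Urech} \cite{LRU23}.

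The strongest result we know of is due to \name{Regeta} and \name{van Santen} \cite{RvS25}: apart from tori, affine toric varieties and smooth affine spherical varieties are determined by their abstract automorphism groups among normal, resp.\ smooth, affine varieties. On the other hand, a large group is not enough. Generic \name{Danielewski} surfaces are flexible in the sense of \cite{AFKKZ13}, but their automorphism groups are all isomorphic, see \name{Leuenberger-Regeta} \cite{LR22}.

All the varieties in these positive results are spherical, and so they are governed by discrete data. Here we treat varieties of arbitrary complexity, see Theorems~\ref{thm1} and~\ref{thm3}. Such varieties have moduli, and the multiplication of $\OOO(X)$ itself has to be found inside the group. A birational counterpart, for ruled varieties, is due to \name{Chen-Esser-Regeta-Urech-van Santen} \cite{CERUvS25}.

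\begin{rem}
Our starting point is the theorem from \cite{RvS25} that abstract isomorphisms preserve unipotent elements. We first recover the functions invariant under two commuting $\Ga$-actions, reading off products from commutators. This device goes back to \name{Mal'cev}'s work on \name{Heisenberg} groups \cite{Mal60}. The main new step, Proposition~\ref{theta.prop}, recovers the invariants of a single $\Ga$-action. We then glue these fields of invariants together.
\end{rem}

\subsection*{The main results}
The base field $k$ is algebraically closed, uncountable and of characteristic zero. Varieties are irreducible. For an affine variety $X$ we regard $\Aut(X)$ as the group of $k$-automorphisms of $\OOO(X)$. Isomorphisms between such groups are isomorphisms of abstract groups.

If $\sigma$ is an automorphism of $k$, then $Y_\sigma$ is the variety with the same coordinate ring as $Y$, on which $k$ acts through $\sigma$. Since $\Aut(Y_\sigma)=\Aut(Y)$, these twists cannot be avoided.

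\begin{defn}
An affine $G$-variety $X$ is {\it of quadric type\/} if $G$ is locally isomorphic to $\SO_n$ with $n\in\{4,5\}$, and all highest weights of $\OOO(X)$ are multiples of the highest weight of $k^n$.
\end{defn}
A typical example is a family of quadrics $\{x_1^2+\cdots+x_n^2=u(z)\}\subset Z\times k^n$.

\begin{thm}\label{thm1}
Let $X$ and $Y$ be normal affine varieties with $\Aut(X)\simeq\Aut(Y)$. Assume that a connected semisimple group $G$ of rank at least two acts faithfully on $X$, and that $X$ is not of quadric type. Then $X\simeq Y_\sigma$ for an automorphism $\sigma$ of $k$.
\end{thm}

For instance, this applies to every normal affine variety with a non-trivial action of $\SL_3$. Nothing is assumed about the dimension of $Y$. Normality of $Y$ is needed, by \cite{Reg22}. We will prove the following more precise statement.

\begin{thm}\label{thm2}
Let $X,Y,G$ be as in Theorem~\ref{thm1}, and let $\Phi\colon\Aut(X)\simto\Aut(Y)$ be an isomorphism. Then there is a ring isomorphism $\psi\colon\OOO(X)\simto\OOO(Y)$ with $\psi(k)=k$ such that $\Phi(g)=\psi g\psi^{-1}$ for all $g\in G$.
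\end{thm}

The next theorem shows in particular that every affine variety becomes recognizable after multiplication by the plane. Recall that an affine variety is {\it flexible\/} if the group generated by its $\Ga$-actions is transitive on the smooth locus \cite{AFKKZ13}. Two non-trivial $\Ga$-actions are {\it equivalent\/} if they have the same invariants.

\begin{thm}\label{thm3}
Let $X$ and $Y$ be affine varieties with $\Aut(X)\simeq\Aut(Y)$. Then $X\simeq Y_\sigma$ for some $\sigma$ in each of the following cases.
\be
\item $X=Z\times\AA^2$, where $Z$ is any affine variety.
\item $X=Z\times\AA^1$, where $Z$ admits two inequivalent non-trivial $\Ga$-actions, and $X$ and $Y$ are normal.
\item $X=Z\times W$, where $Z$ and $W$ are flexible of positive dimension, and $X$ and $Y$ are normal.
\ee
\end{thm}

If $Z$ is an affine space, then (a) is the theorem of \cite{CRX23} for irreducible $Y$. For toric cylinders see \name{D\'iaz-Liendo-Regeta} \cite{DLR23}. Much less is needed to recover the function field.

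\begin{thm}\label{thm4}
Let $X$ and $Y$ be affine varieties with $\Aut(X)\simeq\Aut(Y)$. If $X$ admits two commuting inequivalent non-trivial $\Ga$-actions, then $X$ is birational to $Y_\sigma$ for some $\sigma$.
\end{thm}

\begin{cor*}
Let $X$ be the underlying variety of a connected linear algebraic group which is not a torus. Every smooth affine variety $Y$ with $\Aut(Y)\simeq\Aut(X)$ is isomorphic to $X$.
\end{cor*}
\begin{proof}
We have $X\simeq G\times T\times\AA^m$ with $G$ semisimple and $T$ a torus. This variety is defined over $\QQ$, so twisting does not change it. If $G$ has rank at least two, then Theorem~\ref{thm1} applies, because $\OOO(G)$ contains the adjoint module. If $m\geq2$, or if $m=1$ and $G\neq1$, then Theorem~\ref{thm3} applies. The remaining varieties are smooth and spherical, and are covered by the result of \cite{RvS25} quoted in the introduction.
\end{proof}

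\begin{rem}
We do not know whether Theorem~\ref{thm1} holds for all varieties of quadric type. Theorem~\ref{thm4} does apply to them.
\end{rem}

\subsection*{Counterexamples in rank one}
The bound on the rank in Theorem~\ref{thm1} cannot be lowered, and the plane in Theorem~\ref{thm3}(a) cannot be replaced by the line.

\begin{prop}\label{counter.prop}
There are two normal affine threefolds with faithful $\SL_2$-actions which have isomorphic automorphism groups, but non-isomorphic function fields. The same happens for two smooth surfaces of the form $Z\times\AA^1$.
\end{prop}

As in \cite{LR22}, the threefold examples come from amalgamated products. We use the theorem of \name{Jung} and \name{van der Kulk} in the following form, see \cite{Dic83,vdE00}.

\begin{lem}\label{jung.lem}
Let $K$ be a field of characteristic zero.
\be
\item The group $\Aut_K K[x,y]$ is the free product of the affine and the triangular subgroup, amalgamated over their intersection.
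\item Let $P$ be a component of an automorphism, with $m:=\deg_xP\geq n:=\deg_yP\geq1$. Then $r:=m/n$ is an integer, and for the weights $1,r$ of $x,y$ the leading form of $P$ is $b(y+cx^r)^n$ with $b,c\in K^*$.
\ee
\end{lem}

\begin{proof}[Proof of Proposition~\ref{counter.prop}]
Let $S$ be a smooth projective curve of genus $3$ with trivial automorphism group, and let $p\in S$ be a point which is not a \name{Weierstrass} point. Put $K:=k(S)$ and $L_j:=H^0(S,\OOO(jp))\subset K$. The numbers $\dim L_j$ do not depend on $(S,p)$. We will construct varieties with function fields $K(x)$ and $K(x,y)$ whose automorphism groups depend only on these numbers.

This suffices. An isomorphism between two such function fields preserves $k$, which is the set of elements having roots of all orders. It also matches the subfields $K$, because rational maps from an affine space to $S$ are constant. So the two curves are conjugate under $\Aut(k)$, and this is impossible if exactly one of them can be defined over $\overline\QQ$.

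(a) The automorphism group of $(S\setminus\{p\})\times\AA^1$ is $k^*\ltimes\bigcup_jL_j$. This gives the surfaces.

(b) Put $R:=\bigoplus_{j\geq0}L_j\,k[x,y]_j\subset K[x,y]$. Then $X:=\Spec R$ is the normal affine cone over $S\times\PP^1$ given by the ample bundle $\OOO(p)\boxtimes\OOO(1)$. The group $\Aut(X)$ contains $\GL_2(k)$ and the group $J$ of all substitutions
$$
x\mapsto ax,\qquad y\mapsto by+\sum_{i\geq1}c_ix^i\qquad(a,b\in k^*,\ c_i\in L_{i-1}).
$$
We claim that these two subgroups generate $\Aut(X)$. By Lemma~\ref{jung.lem}(a) it then follows that $\Aut(X)=\GL_2(k)*_{B}J$, where $B:=J\cap\GL_2(k)$. Now $J\simeq(k^*)^2\ltimes\bigoplus_{i\geq1}L_{i-1}$, the torus acts on the $i$th summand through a character depending only on $i$, and $B=(k^*)^2\ltimes L_0$. So the claim implies the proposition.

(c) Let $\gamma\in\Aut(X)$. It preserves $K$, hence is the identity on $K$, and so it induces a $K$-automorphism of $K\cdot R=K[x,y]$. For $q\in S$ let $v_q$ be the monomial valuation of $K[x,y]$ which extends $\operatorname{ord}_q$, and for which $v_q(x)=v_q(y)$ equals $1$ if $q=p$ and $0$ otherwise. Then $R$ is defined by the conditions $v_q\geq0$.

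Given $q$, we can find $j\geq1$ and $c\in L_j$ with $v_q(cx^j)=0$. From $c\,\gamma(x)^j\in R$ we get $v_q(\gamma(x))\geq v_q(x)$, and similarly for $y$. Thus the coefficient of $x^iy^j$ in $\gamma(x)$ and in $\gamma(y)$ belongs to $L_{i+j-1}$.

(d) We prove the claim by induction on $m+n$, where $m,n$ are the degrees of $P:=\gamma(x)$ in $x,y$. Composing $\gamma$ with the exchange of $x$ and $y$ we can assume $m\geq n$. If $n=0$, then $\gamma$ is triangular, and $\gamma\in J$ by (c).

Otherwise let $b(y+cx^r)^n$ be the leading form of $P$. By (c), the divisor $\Delta:=\dv b+(n-1)p$ is effective, and so is
$$
\dv(bc^n)+(m-1)p=\Delta+n\bigl(\dv c+(r-1)p\bigr).
$$
Since $\deg\Delta<n$, this forces $\dv c+(r-1)p\geq0$. Hence $\eta\colon x\mapsto x,\ y\mapsto y-cx^r$ belongs to $J$. The polynomial $\eta\gamma(x)$ has degree $n$ in $y$ and degree less than $m$ in $x$, so the induction hypothesis applies to $\eta\gamma$.
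\end{proof}

\subsection*{Commuting derivations}
For the rest of the paper, $X$ and $Y$ are affine varieties and $\Phi\colon\Aut(X)\simto\Aut(Y)$ is an isomorphism.

Let $\LND(X)$ be the set of locally nilpotent derivations of $\OOO(X)$. We refer to \cite[Chap.~1]{Fre17} for their basic properties. For $0\neq D\in\LND(X)$ we write $\ker D$ for the kernel in $\OOO(X)$. Its field of fractions $F_D$ is the kernel in $k(X)$. Two non-zero elements of $\LND(X)$ are equivalent, i.e.\ have the same kernel, if and only if they are linearly dependent over $k(X)$. Put
$$
M_D:=\{f\in F_D\mid fD(\OOO(X))\subset\OOO(X)\}\supset\ker D.
$$
Then $M_DD$ consists of $0$ and the elements of $\LND(X)$ equivalent to $D$.

\begin{rem}\label{integral.rem}
We have $bM_D\subset\OOO(X)$ for every $b\in D(\OOO(X))$. Hence, if $X$ is normal and $f\in F_D$ satisfies $cf^n\in M_D$ for some $c\neq0$ and all $n$, then $f\in\ker D$.
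\end{rem}

\begin{thm*}[\name{Regeta-van Santen} \cite{RvS25}]
Let $X,Y$ be irreducible affine varieties over an uncountable algebraically closed field of characteristic zero. Every group isomorphism $\Aut(X)\simto\Aut(Y)$ sends unipotent elements to unipotent elements.
\end{thm*}

The unipotent elements are the automorphisms $\exp D$ with $D\in\LND(X)$. So we obtain a bijection $\LND(X)\to\LND(Y)$, $D\mapsto D'$, defined by $\Phi(\exp D)=\exp D'$. Two derivations $D,E$ commute if and only if $D',E'$ do, and then $(D+E)'=D'+E'$. Moreover, $(gDg^{-1})'=\Phi(g)D'\Phi(g)^{-1}$ for $g\in\Aut(X)$.

\begin{lem}\label{slice.lem}
Let $D_1,\ldots,D_r\in\LND(X)$ commute and be linearly independent over $k(X)$. Let $A$ be their common kernel and $K$ its field of fractions. Then there are $s_i\in\OOO(X)$ with $D_js_i=0$ for $j\neq i$ and $a_i:=D_is_i\in A\setminus\{0\}$. The ring $K\cdot\OOO(X)$ is a polynomial ring over $K$ in the $x_i:=s_i/a_i$, and $D_i=\partial/\partial x_i$.
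\end{lem}
\begin{proof}
Passing to the kernel of a locally nilpotent derivation lowers the transcendence degree by at most one. So the common kernel of the $D_j$, $j\neq i$, has transcendence degree at least $\dim X-r+1$, and cannot be killed by $r$ independent derivations. Thus $D_i$ is non-zero on it, which gives $s_i$. Now apply the slice theorem $r$ times.
\end{proof}

\begin{lem}\label{class.lem}
For $D\neq0$ we have $(M_DD)'=M_{D'}D'$.
\end{lem}
\begin{proof}
A derivation commuting with all $fD$, $f\in\ker D$, kills $\ker D$. Hence $M_DD$ is a maximal commuting subset of $\LND(X)$. Let $\aaa\neq0$ be any maximal commuting subset (cf.\ their description in \cite{RvS25}). It is a vector space. It suffices to show that $\aaa$ has the form $M_DD$ if and only if it has the following property, which is preserved by $\Phi$:
\be
\item[$(*)$] If $g\in\Aut(X)$ normalizes $\aaa$ and acts on it by an operator $\gamma$ with $(\gamma-1)^2=0$, then $\gamma=1$.
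\ee

Let $\aaa=M_DD$ and let $g$ be as in $(*)$. Since $\gamma$ has a non-zero fixed vector, we can assume that $g$ commutes with $D$. Then $(g-1)^2=0$ on $\ker D$, so $g^nf=f+n(gf-f)$ for all $f\in\ker D$ and $n\geq0$. Applying this to $f$ and to $f^2$ gives $(gf-f)^2=0$. Hence $g$ is trivial on $F_D$, and $\gamma=1$.

If $\aaa$ is not of this form, choose a basis $D_1,\ldots,D_r\in\aaa$ of $k(X)\aaa$. Then $r\geq2$. In the notation of Lemma~\ref{slice.lem}, every element of $\aaa$ is a sum $\sum f_iD_i$ with $f_i\in K$. For $N:=s_1D_2\in\LND(X)$ we get $[\sum f_iD_i,N]=f_1a_1D_2$. This is a locally nilpotent derivation of $\OOO(X)$ which commutes with $N$ and with $\aaa$, and so it lies in $\aaa$. Therefore $g=\exp N$ violates $(*)$.
\end{proof}

We can now define an additive bijection $\phi_D\colon M_D\to M_{D'}$ by
$$
(fD)'=\phi_D(f)D'.
$$
It satisfies $\phi_D(1)=1$ and
\begin{equation}\label{natural.eq}
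\phi_{gDg^{-1}}\circ g=\Phi(g)\circ\phi_D\qquad\text{for all }g\in\Aut(X).
\end{equation}

\begin{defn}
A {\it pair\/} $(D,E)$ consists of two non-zero elements of $\LND(X)$ which commute and are inequivalent. We then call $E$ a {\it partner\/} of $D$. We put $A_{D,E}:=\ker D\cap\ker E$ and denote its field of fractions by $K_{D,E}$.
\end{defn}

By Lemma~\ref{slice.lem} we have $K_{D,E}=F_D\cap F_E$, and by Lemma~\ref{class.lem} pairs on $X$ correspond to pairs on $Y$. For every pair,
\begin{equation}\label{derive.eq}
\phi_D(Ef)=E'\phi_D(f)\qquad\text{for all }f\in M_D.
\end{equation}
Indeed, $aM_D\subset\ker D$ for some non-zero $a\in A_{D,E}$, by Lemma~\ref{slice.lem}. So $E$ is locally nilpotent on $M_D$, and likewise $E'$ on $M_{D'}$. By \eqref{natural.eq} the $\QQ$-linear map $\phi_D$ intertwines $\exp E$ and $\exp E'$, hence also their logarithms.

\subsection*{Fields of invariants}
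We first show that $\phi_D$ is multiplicative on the common invariants of a pair.

\begin{prop}\label{iota.prop}
For every pair $(D,E)$ there is a field isomorphism $\iota_{D,E}\colon K_{D,E}\simto K_{D',E'}$ which agrees on $A_{D,E}$ with both $\phi_D$ and $\phi_E$. It preserves $k$. If $X$ and $Y$ are normal, it maps $A_{D,E}$ onto $A_{D',E'}$.
\end{prop}
\begin{proof}
Write $A,K$ and $A',K'$ for the rings and fields in question. By \eqref{derive.eq} we have $\phi_D(M_D\cap K)=M_{D'}\cap K'$. For $0\neq b\in A$, the derivation $bE$ is another partner of $D$, and so \eqref{derive.eq} gives
$$
\phi_D(b\,Ef)=\phi_E(b)\,E'\phi_D(f)=\phi_E(b)\,\phi_D(Ef)\qquad(b\in A,\ f\in M_D).
$$
Choose $s\in\ker D$ with $a:=Es\in A\setminus\{0\}$. Taking $f=cs$ with $c\in A$ we find $\phi_D(bca)=\phi_E(b)\phi_D(ca)$, hence
$$
\phi_E(bc)\,\phi_D(a)=\phi_D(bca)=\phi_E(b)\,\phi_E(c)\,\phi_D(a).
$$
Thus $\phi_E$ is multiplicative on $A$, and by symmetry so is $\phi_D$. The relation $\phi_D(ba)=\phi_E(b)\phi_D(a)$ now shows that they agree on $A$. They extend to a field embedding $\iota\colon K\to K'$.

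Let $0\neq f\in M_D\cap K$. For the pair $(fD,E)$ we get $\phi_{fD}=\phi_E=\iota$ on $A$, which means that $\phi_D(bf)=\iota(b)\phi_D(f)$ for $b\in A$. Choosing $b\neq0$ with $bf\in A$ we see that $\phi_D(f)=\iota(f)$. So the image of $\iota$ contains $M_{D'}\cap K'\supset A'$. Hence $\iota$ is bijective, and its inverse is the map obtained in the same way from $\Phi^{-1}$.

We have $\iota(k)=k$, because in a finitely generated extension of $k$ only the constants have roots of all orders. Finally, for $f\in A$ all powers of $\iota(f)$ lie in $M_{D'}$. So the last assertion follows from Remark~\ref{integral.rem} and symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The two actions define a pair $(D,E)$. By Lemma~\ref{slice.lem}, the fields $k(X)$ and $k(Y)$ are purely transcendental of degree two over $K_{D,E}$ and $K_{D',E'}$, respectively. Now apply Proposition~\ref{iota.prop}.
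\end{proof}

To recover all of $F_D$ we need a second partner.

\begin{defn}
We call $D$ {\it branching\/} if it has two partners $E,N$ with $A_{D,E}\neq A_{D,N}$.
\end{defn}
In this case neither of the two rings contains the other, because $K_{D,E}$ and $K_{D,N}$ are algebraically closed in $F_D$ and have the same transcendence degree.

\begin{lem}\label{generate.lem}
Let $E,N$ be locally nilpotent derivations of a $k$-domain $C$ such that $\ker N\not\subset\ker E$. Then the field of fractions of $C$ is generated by $\ker E$ and the kernels of the conjugates $\exp(cE)N\exp(-cE)$, $c\in k$.
\end{lem}
\begin{proof}
The field of fractions is $K(y)$, where $K$ is that of $\ker E$, $Ey=1$ and $C\subset K[y]$. Let $h(y)\in\ker N\setminus K$. The kernels of the conjugates contain the polynomials $h(y+c)$. Their span contains all derivatives of $h$, hence a polynomial of degree one.
\end{proof}

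\begin{prop}\label{theta.prop}
Let $D$ be branching. There is a unique field isomorphism $\theta_D\colon F_D\simto F_{D'}$ which extends $\iota_{D,E}$ for all partners $E$ of $D$. It satisfies $\theta_DE=E'\theta_D$ for all partners $E$. If $X$ and $Y$ are normal, then $\theta_D(\ker D)=\ker D'$.
\end{prop}
\begin{proof}
Put $C:=\ker D$ and $\phi:=\phi_D$. Fix a partner $E$, and write $A,K,K',\iota$ as before. By Lemma~\ref{slice.lem} we have $K\cdot C=K[y]$ and $F_D=K(y)$, where $Ey=1$.

(a) We have seen that $\phi(b\,Ef)=\iota(b)\phi(Ef)$ for $b\in A$ and $f\in C$. The $A$-module $E(C)$ spans $K[y]$ over $K$. Hence $\phi|_{E(C)}$ extends to an $\iota$-semilinear map $u\colon K[y]\to F_{D'}$. We have $u(1)=1$, because $E(C)$ contains a non-zero element of $A$, and $uE=E'u$ by \eqref{derive.eq}. For $f\in C$ we get $E'\phi(f)=\phi(Ef)=u(Ef)=E'u(f)$, and so
\begin{equation}\label{defect.eq}
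\phi(f)-u(f)\in K'\qquad\text{for all }f\in C.
\end{equation}

(b) We claim that $u$ is multiplicative. The element $y':=u(y)$ satisfies $E'y'=1$, hence $F_{D'}=K'(y')$. Identify $K(y)$ with $K'(y')$ by means of $\iota$ and $y\mapsto y'$. Then $u$ is $K$-linear, commutes with $\partial:=d/dy$, and fixes $1$ and $y$. Therefore it preserves $K[y]$ and has the form
$$
u=1+c_2\partial^2+c_3\partial^3+\cdots\qquad(c_i\in K).
$$
Assume that $c_m\neq0$ for some $m\geq2$, and take $m$ minimal. Since $D$ is branching, there are a partner $N$ and an element $h\in A_{D,N}\setminus K$. Replacing $h$ by a power we can assume that its degree $d$ in $y$ exceeds $m$. Put $(d)_m:=d(d-1)\cdots(d-m+1)$. Expanding at $y=\infty$ and using \eqref{defect.eq}, we obtain
$$
\frac{\phi(h)}{h}=1+c_m(d)_m\,y^{-m}+O(y^{-m-1}),\qquad
\frac{\phi(h^2)}{h^2}=1+c_m(2d)_m\,y^{-m}+O(y^{-m-1}).
$$
But $\phi(h^2)=\phi(h)^2$, by Proposition~\ref{iota.prop} for the pair $(D,N)$. Hence $(2d)_m=2\,(d)_m$, which is false for $m\geq2$. So $u=1$ under our identification. In other words, $u$ extends to a field isomorphism $\theta\colon F_D\simto F_{D'}$, and $\theta E=E'\theta$.

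(c) Let $N$ be any partner and $h\in A_{D,N}$. If $h\in K$, then $\theta(h)=\iota(h)=\phi(h)$. Otherwise put $c:=\phi(h)-\theta(h)$. By \eqref{defect.eq}, both $c$ and $\phi(h^2)-\theta(h^2)=c\,(2\theta(h)+c)$ lie in $K'$. Since $\theta(h)\notin K'$ we get $c=0$. Thus $\theta$ extends all $\iota_{D,N}$.

The fields $K_{D,N}$ generate $F_D$, by Lemma~\ref{generate.lem} applied to $C$. So $\theta$ is unique, and in particular it does not depend on the choice of $E$. It also follows that $D'$ is branching, and that $\theta^{-1}$ is the map obtained in the same way from $\Phi^{-1}$.

(d) Let $X,Y$ be normal and $f\in C$. If $Ef=0$, then $\theta(f)\in\ker D'$ by Proposition~\ref{iota.prop}. If $Ef\neq0$, then $f^nEf\in E(C)$, and so $\theta(f)^n\theta(Ef)=\phi(f^nEf)\in M_{D'}$ for all $n$. Again $\theta(f)\in\ker D'$, by Remark~\ref{integral.rem}. The opposite inclusion follows by symmetry.
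\end{proof}

Now let $(D,E)$ be a pair in which both members are branching. With $K=K_{D,E}$ we have $k(X)=K(x,y)$, $F_E=K(x)$ and $F_D=K(y)$, where $Dx=Ey=1$. The elements $\theta_E(x)$ and $\theta_D(y)$ play the same role for $(D',E')$, and $\theta_D$, $\theta_E$ agree on $K$. Hence they have a unique common extension to a field isomorphism
$$
\psi_{D,E}=\psi_{E,D}\colon k(X)\simto k(Y),
$$
which carries $D$ to $D'$ and $E$ to $E'$. We call a map $\psi$ {\it equivariant\/} for $g\in\Aut(X)$ if $\psi g=\Phi(g)\psi$. These $g$ form a subgroup.

\begin{lem}\label{glue.lem}
\be
\item If the pair $(gDg^{-1},gEg^{-1})$ gives the same isomorphism as $(D,E)$, then $\psi_{D,E}$ is equivariant for $g$. This holds in particular if $g$ normalizes $kD$ and $kE$.
\item If $D_1,D_2,D_3\in\LND(X)$ commute and are linearly independent over $k(X)$, then they are branching and $\psi_{D_1,D_2}=\psi_{D_1,D_3}=\psi_{D_2,D_3}$.
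\ee
\end{lem}
\begin{proof}
(a) Formula \eqref{natural.eq} carries over to $\iota$, $\theta$ and $\psi$, which gives the first assertion. For $c\in k^*$, the maps $\iota_{cD,E}$ and $\iota_{D,E}$ coincide, because both agree with $\phi_E$ on $A_{D,E}$. So $\iota$, $\theta$ and $\psi$ do not change if the derivations are multiplied by constants.

(b) By Lemma~\ref{slice.lem} the three fields $K_{D_i,D_j}$ are $K(x_1)$, $K(x_2)$ and $K(x_3)$. They are distinct and generate $k(X)$. Each of the three maps $\psi_{D_i,D_j}$ extends all three maps $\iota$.
\end{proof}

\subsection*{Products}
On a cylinder, the scaling of the line can take the place of a second partner.

\begin{lem}\label{cylinder.lem}
Let $\OOO(X)=\OOO(Z)[t]$ and $D=\partial/\partial t$. Let $E\neq0$ be an element of $\LND(Z)$, extended by $Et=0$, and put $t':=\phi_E(t)$. Then $D't'=1$, and $\phi_E(ft^n)=\iota_{D,E}(f)\,t'^{\,n}$ for all $f\in A_{D,E}$ and $n\geq0$.
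\end{lem}
\begin{proof}
By \eqref{derive.eq} we have $D'\phi_E=\phi_ED$, hence $D't'=1$. Let $\tau$ be the $\OOO(Z)$-automorphism $t\mapsto2t$. It commutes with $E$, so $\phi_E\tau=\Phi(\tau)\phi_E$. In particular, $\Phi(\tau)$ is trivial on $K':=K_{D',E'}$ and sends $t'$ to $2t'$.

Let $n\geq1$. By induction on $n$, the difference $c:=\phi_E(ft^n)-\iota_{D,E}(f)\,t'^{\,n}$ is killed by $D'$, and so it lies in $K'$. But $\Phi(\tau)c=2^nc$, hence $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(a) Write $\OOO(X)=R[x,y]$ with $R=\OOO(Z)$, and put $K:=k(Z)$, $D:=\partial_x$ and $E:=\partial_y$. By Lemma~\ref{slice.lem} we can use $\iota_{D,E}$ and the coordinates $\phi_E(x)$, $\phi_D(y)$ to identify $\OOO(Y)$ with a finitely generated $k$-subalgebra $Q\subset K[x,y]$ such that $K\cdot Q=K[x,y]$, $D'=\partial_x$ and $E'=\partial_y$. We will show that $Q=R[x,y]$.

Since $M_E=R[x]$ and $M_D=R[y]$, Lemma~\ref{cylinder.lem} gives $M_{E'}=R[x]$ and $M_{D'}=R[y]$. In particular, $Q$ is stable under $x\partial_y$ and $y\partial_x$. So it is an $\mathfrak{sl}_2$-submodule, and
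$$
Q=\bigoplus_{n\geq0}I_n\,k[x,y]_n
$$
with non-zero $k$-subspaces $I_n\subset K$. From $I_nx^n\subset\ker E'\subset R[x]$ we get $I_n\subset R$. Applying $\partial_y$ gives $I_{n+1}\subset I_n$, and applying $Rx^n\partial_y$ to $I_1y$ gives $RI_1\subset I_n$ for all $n\geq0$. Hence all $I_n$ with $n\geq1$ are equal to one non-zero ideal $I$ of $R$.

Since $Q$ is finitely generated, $I_n=\sum_{0<i<n}I_iI_{n-i}$ for large $n$. Thus $I=I^2$. As $R$ is a noetherian domain we get $I=R$, and then also $I_0=R$.

(b) With the notation of Lemma~\ref{cylinder.lem}, all powers of $t'$ lie in $M_{E'}$. So $t'\in\OOO(Y)$ by Remark~\ref{integral.rem}, and $\OOO(Y)=(\ker D')[t']$ by the slice theorem. The assumption on $Z$ implies that $D$ is branching. Hence $\theta_D$ is an isomorphism $\OOO(Z)\simto\ker D'$ preserving $k$.

(c) The only normal flexible curve is $\AA^1$. So, by (a) and (b), we can assume that $Z$ and $W$ have dimension at least two. Then each of them has two inequivalent locally nilpotent derivations. Consequently, any non-zero $D\in\LND(W)$ and $E\in\LND(Z)$ form a pair of branching derivations on $X$.

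The restriction of $\psi_{D,E}$ to $k(W)$ is that of $\theta_E$. For every non-zero $N\in\LND(W)$ it agrees with $\phi_N$ on $\OOO(W)\cap\ker N$. These kernels generate $k(W)$, by Lemma~\ref{generate.lem}. So the restriction does not depend on $(D,E)$, and the same holds for $k(Z)$. Hence $\psi:=\psi_{D,E}$ is independent of the pair, and is equivariant for $\Aut(Z)\times\Aut(W)$ by Lemma~\ref{glue.lem}(a).

By Proposition~\ref{theta.prop}, the finitely generated algebra $Q:=\psi^{-1}(\OOO(Y))$ contains $\OOO(Z)$ and $\OOO(W)$, hence $\OOO(X)$. The points of $X$ at which all elements of $Q$ are regular form a non-empty open set stable under $\Aut(Z)\times\Aut(W)$. By flexibility it contains the smooth locus. Since $X$ is normal, $Q=\OOO(X)$.
\end{proof}

\subsection*{Proof of the main result}
In this section $X$ and $Y$ are normal. If a semisimple group acts on $X$ with finite kernel, we regard its Lie algebra as a Lie algebra of derivations of $\OOO(X)$. Nilpotent elements then belong to $\LND(X)$. We will use repeatedly that a product of highest weight vectors of $\OOO(X)$ is again a highest weight vector.

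\begin{lem}\label{regular.lem}
Let $H=\SL_n$, $n\geq3$, or $H=\SL_2\times\SL_2$ act on $X$ with finite kernel, and let $(D,E)$ be a pair of positive root vectors. Replace $Y$ by a twist so that $\iota_{D,E}$ becomes $k$-linear.
\be
\item The action of $H$ on $Y$ given by $\Phi$ is algebraic, and every root vector $\xi$ acts by $\xi'$.
\item An $H$-equivariant field isomorphism $k(X)\simto k(Y)$ which extends $\iota_{D,E}$ maps $\OOO(X)$ onto $\OOO(Y)$.
\ee
\end{lem}
\begin{proof}
(a) We have $(cD)'=cD'$ and $(cE)'=cE'$ for $c\in k$. Every root vector $\xi$ is conjugate to a multiple of $D$ or $E$, so $\Phi(\exp c\xi)=\exp c\xi'$. The elements of the big \name{Bruhat} cell $\Omega\subset H$ are given by a fixed product of root elements whose parameters are regular functions on $\Omega$. (For the torus part use the usual formula in $\SL_2$.) Hence the action is a morphism on $\Omega\times Y$, and then on all translates $h\Omega\times Y$.

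(b) The isomorphism maps $A_{D,E}$ onto $A_{D',E'}$. These rings contain all highest weight vectors, so they generate the $H$-modules $\OOO(X)$ and $\OOO(Y)$.
\end{proof}

\begin{lem}\label{A1A1.lem}
Let $H=\SL_2\times\SL_2$ act on $X$ with finite kernel, and let $e_i,h_i,f_i$ be the standard basis for the $i$th factor. Then $(e_1,e_2)$ is a pair of branching derivations. The map $\psi:=\psi_{e_1,e_2}$ is $H$-equivariant if one of the following holds.
\be
\item[(i)] $\OOO(X)$ has a highest weight $(a,b)$ with $a\neq b$.
\item[(ii)] A third copy of $\SL_2$ acts non-trivially on $X$ and commutes with $H$.
\ee
\end{lem}
\begin{proof}
There is a highest weight vector $v$ whose weight is positive for each factor. The matrix $(e_if_jv)$ is diagonal with non-zero diagonal entries, so $(e_1,e_2)$ is a pair. By conjugation, $f_2$ is also a partner of $e_1$. Since $e_2v=0\neq f_2v$, the derivation $e_1$ is branching, and similarly for $e_2$.

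In case (ii) let $e_3$ be a root vector of the third copy. The same argument shows that $e_1,e_2,e_3$ are independent, hence $\psi=\psi_{e_1,e_3}=\psi_{e_2,e_3}$. Each factor of $H$ fixes one of the last two pairs, and Lemma~\ref{glue.lem}(a) applies.

Now assume (i), and twist $Y$ as in Lemma~\ref{regular.lem}. Pulling back the action on $Y$ by $\psi$ we get a second representation $\xi\mapsto\tilde\xi$ of $\Lie H$ by derivations of $k(X)$. We have $\tilde e_i=e_i$. Also $\tilde h_i=h_i$, because $\psi$ is equivariant for the diagonal torus. By Proposition~\ref{theta.prop}, $\tilde f_2$ agrees with $f_2$ on $F_{e_1}$, and $\tilde f_1$ with $f_1$ on $F_{e_2}$. Therefore
$$
\tilde f_2=f_2+p\,e_1,\qquad\tilde f_1=f_1+q\,e_2\qquad\text{with }p,q\in k(X).
$$
It follows that
$$
0=[\tilde f_1,\tilde f_2]\equiv-p\,h_1+q\,h_2\pmod{k(X)e_1+k(X)e_2}.
$$
Evaluating on highest weight vectors we find
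\begin{equation}\label{weights.eq}
ap=bq\qquad\text{for every highest weight $(a,b)$ of }\OOO(X).
\end{equation}
The relations $[e_1,\tilde f_2]=0$, $[e_2,\tilde f_2]=h_2$, $[h_1,\tilde f_2]=0$ and $[h_2,\tilde f_2]=-2\tilde f_2$ give
$$
e_1p=e_2p=0,\qquad h_1p=h_2p=-2p.
$$

Assume that $p\neq0$. The non-zero ideal $\{w\in\OOO(X)\mid wp\in\OOO(X)\}$ is stable under the $e_i$ and $h_i$. So it contains a highest weight vector $w$, say of weight $(a,b)$, and $wp$ is a highest weight vector of weight $(a-2,b-2)$. Applying \eqref{weights.eq} to both we get $p=q$. But then \eqref{weights.eq} contradicts (i).

Hence $p=0$, and the weight of $v$ shows that $q=0$. Thus $\psi$ intertwines the two actions of $\Lie H$. It maps the highest weight vectors, and therefore all of $\OOO(X)$, into $\OOO(Y)$. The claim follows by taking exponentials.
\end{proof}

\begin{lem}\label{A2.lem}
Let $H=\SL_3$ act on $X$, with simple root vectors $e_1,e_2$ and $e_3:=[e_1,e_2]$. Put $\nnn_i:=ke_i+ke_3$ for $i=1,2$. Assume that $\OOO(X)$ has a highest weight $a\omega_1+b\omega_2$ with $a,b>0$. Then every basis $(u_1,u_2)$ of $\nnn_1$ or $\nnn_2$ is a pair of branching derivations. The map $\psi:=\psi_{u_1,u_2}$ is the same for all these bases, and it is $H$-equivariant.
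\end{lem}
\begin{proof}
Let $v$ be a highest weight vector of the given weight, and let $f_1,f_2,f_3$ be the opposite root vectors, normalized as usual. The matrix $(e_if_jv)$ is triangular with diagonal entries $av$, $bv$ and $(a+b)v$. So $e_1,e_2,e_3$ are linearly independent over $k(X)$.

The function $w:=\frac1bf_2v-\frac1af_1v$ satisfies $e_1w=-v$, $e_2w=v$ and $e_3w=0$. Put
$$
N:=v\,(e_1+e_2)+w\,e_3.
$$
The two summands are locally nilpotent and commute, so $N\in\LND(X)$. Moreover, $[e_1,N]=ve_3-ve_3=0$, and in the same way $[e_2,N]=0$. Hence Lemma~\ref{glue.lem}(b) applies to $u_1,u_2,N$ for each of our bases. We can assume that $u_1\notin ke_3$. Then $(u_1,e_3)$ is one of these bases, too, and
$$
\psi_{u_1,u_2}=\psi_{u_1,N}=\psi_{e_3,N}.
$$
By Lemma~\ref{glue.lem}(a) this map is equivariant for the normalizers of $\nnn_1$ and $\nnn_2$. These are the two standard maximal parabolic subgroups, and they generate $H$.
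\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We replace $G$ by its simply connected cover, and fix a Borel subgroup $B=TU$. In each of the cases (a)--(c) below we find a $G$-equivariant map $\psi_{D,E}$, where $D,E$ are positive root vectors of a group $H=\SL_2\times\SL_2$ or $\SL_3$ which maps to $G$. The theorem then follows from Lemma~\ref{regular.lem}(b). Recall that a subgroup which contains $B$ and the lowest root subgroup of a simple factor is parabolic and contains that factor.

\par\smallskip
(a) Assume that $G$ is not simple. Let $D,E$ be highest root vectors of two simple factors $G_1,G_2$, and let $H=H_1\times H_2$ be the product of the corresponding copies of $\SL_2$. We check that Lemma~\ref{A1A1.lem} applies. If there is a third simple factor, then (ii) holds. If $G=H$, then (i) holds because $X$ is not of quadric type.

In the remaining case, say $G_1$ has rank at least two. Then $G_1$ has a root of weight $1$ for $H_1$. So every non-trivial simple $G_1$-module has $H_1$-weights of both parities, and contains two non-isomorphic simple $H_1$-modules. This gives (i).

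Thus $\psi_{D,E}$ is equivariant for $H$. By Lemma~\ref{glue.lem}(a) it is also equivariant for $B$ and for the other simple factors, and hence for $G$.

\par\smallskip
(b) Assume that $G=\Sp_{2n}$, $n\geq2$. Let $D,E$ and $H=\SL_2\times\SL_2$ correspond to the roots $2\varepsilon_1$ and $2\varepsilon_2$. For $n\geq3$ condition (ii) of Lemma~\ref{A1A1.lem} holds. For $n=2$ condition (i) holds, because some highest weight is not a multiple of $\varepsilon_1+\varepsilon_2$. So $\psi_{D,E}$ is equivariant for $H$.

It is also equivariant for $\Sp_{2n-4}$ and for the root subgroups of all $\varepsilon_i+\varepsilon_j$, since these fix $D$ and $E$. The group $H\times\Sp_{2n-4}$ realizes all sign changes of the $\varepsilon_i$, so these subgroups generate $G$.

\par\smallskip
(c) Let $G$ be any other simple group, with highest root $\rho$. The extended \name{Dynkin} diagrams show that there is a long simple root $\alpha$ with $\langle\alpha,\rho^\vee\rangle=1$. Then $\alpha$ and $\rho-\alpha$ are the simple roots of a subgroup which is the image of $H=\SL_3$. The plane $\nnn_2$ spanned by the root vectors of $\rho-\alpha$ and $\rho$ is $B$-stable.

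If the assumption of Lemma~\ref{A2.lem} holds, then the map $\psi$ given there is equivariant for $H$ and, by Lemma~\ref{glue.lem}(a), for $B$. Hence it is $G$-equivariant.

\par\smallskip
(d) It remains to consider the situation of (c) when this assumption fails. Then all highest weights of $H$ in $\OOO(X)$ are multiples of one and the same fundamental weight. In particular, no element of $G$ induces an outer automorphism of $H$.

This forces $G=\SL_n$. In the other types $\alpha$ is the only simple root not orthogonal to $\rho$. The longest element of the \name{Weyl} group of the remaining simple roots fixes $\rho$, and reverses the order of the roots $\beta$ with $\langle\beta,\rho^\vee\rangle=1$. So it exchanges the smallest of these, $\alpha$, with the largest, $\rho-\alpha$.

If $(\lambda_1\geq\cdots\geq\lambda_n)$ is a highest weight of $\SL_n$ in $\OOO(X)$, then the \name{Weyl} group provides highest weights $(\lambda_i,\lambda_j,\lambda_l)$ of $H$ for all $i<j<l$. After applying an outer automorphism of $G$ if necessary, we conclude that every simple submodule of $\OOO(X)$ is isomorphic to some $V_m:=k[x_1,\ldots,x_n]_m$.

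The root vector $e_{ij}$ acts on $V_m$ by $x_i\partial/\partial x_j$. So the equivalence class of $e_{ij}$ depends only on $j$, and different $j$ give different classes. Thus $e_{13},\ldots,e_{1n}$ are partners of $e_{12}$. We apply Lemma~\ref{regular.lem}(a) to $G$ and the pair $(e_{12},e_{13})$. By Lemma~\ref{class.lem},
$$
\OOO(X)^U=\bigcap_{j\geq2}\ker e_{1j}\qquad\text{and}\qquad\OOO(Y)^U=\bigcap_{j\geq2}\ker e_{1j}'.
$$
By Proposition~\ref{iota.prop} and \eqref{derive.eq}, the map $\iota_{e_{12},e_{13}}$ restricts to an isomorphism between these two $k$-algebras. It is $T$-equivariant, as in the proof of Lemma~\ref{glue.lem}(a). Hence it extends to an isomorphism of $G$-modules $\psi\colon\OOO(X)\simto\OOO(Y)$.

Finally, let $V\simeq V_l$ and $W\simeq V_m$ be submodules of $\OOO(X)$, and consider the $G$-linear map
$$
V\otimes W\to\OOO(Y),\qquad v\otimes w\mapsto\psi(vw)-\psi(v)\psi(w).
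$$
The components of $V\otimes W$ have highest weights $(l+m-2r)\omega_1+r\omega_2$. Those with $r>0$ do not occur in $\OOO(Y)$, since $n\geq3$. The map also vanishes on the component with $r=0$, because $\psi$ is multiplicative on $\OOO(X)^U$. So $\psi$ is a ring isomorphism.
\end{proof}

\vskip1cm

\end{document}
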